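\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\calN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Absence of box-crossing for inhomogeneous quantum\\ random-cluster models with $q>4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the quantum random-cluster model in $1+1$ dimensions with arbitrary bounded, site-dependent couplings. We prove that for $q>4$ no choice of couplings has the box-crossing (RSW) property, which constant couplings are known to have when $1\le q\le4$. More precisely, if $q>4$ and crossing estimates hold in boxes of width $s$ and height $\tau(s)$, then $\tau(s)/s\to\infty$. In particular the dynamical exponent, when it exists in this sense, is strictly larger than one. No periodicity, self-duality or integrability is assumed. The main tool is a sum rule for quantum spin chains with a conserved charge: the part of the height function which travels faster than the Lieb--Robinson velocity has bounded variance.
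\end{abstract}

\tableofcontents

\section{Introduction}

Baxter~\cite{Bax73} predicted that the phase transition of the planar $q$-state Potts model changes its nature at $q=4$. On the square lattice this is now a theorem about the random-cluster model. For $1\le q\le4$ the critical model satisfies scale-invariant crossing estimates~\cite{DST}, and it has recently been shown to be conformally invariant~\cite{OAI,ADHLM}. For $q>4$ the transition is discontinuous~\cite{DGHMT,RS}, with an explicit jump~\cite{DAl}.

The threshold $q=4$ should not depend on the microscopic definition of the model. Duminil-Copin, Li and Manolescu~\cite{DLM} proved this for doubly-periodic isoradial graphs, and for their continuous-time limit, the homogeneous quantum random-cluster model. Aizenman, Duminil-Copin and Warzel~\cite{ADW} gave a second proof of discontinuity for the latter, and Hansen and Manolescu~\cite{HM} obtained universality of the large-scale geometry on isoradial graphs. These works use the exact structure of the solvable weights. The papers~\cite{DLM,HM} rest on the star-triangle transformation, and~\cite{RS,ADW} on the invariance of the associated six-vertex model under reversal of the arrows.

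This paper treats the quantum model with an \emph{arbitrary} bounded sequence of couplings, where both tools are lost. One first has to decide what universality should mean in this class, because discontinuity itself is not expected to survive. Random couplings round first-order quantum transitions in one dimension~\cite{AGL}. For aperiodic layered couplings, continuous transitions with $q>4$ are seen in simulations~\cite{BCB}, and non-rigorous calculations predict that space and time may then scale differently~\cite{TI,AGV}. What should survive is that for $q>4$ there is no critical point at which space and time scale in the same way, and so no conformally invariant one. We prove this statement.

\subsection{Definition of the model}

Fix $q\ge1$ and a sequence $J=(J_x)_{x\in\bbZ}$ with $0<J_x\le1$. Any bounded positive sequence takes this form after a change of the unit of time.

\paragraph{Configurations.}
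A configuration is a locally finite set of \emph{marks} in $\bbZ\times\bbR$. A mark at $(x,t)$ cuts the line $\{x\}\times\bbR$ at height $t$, and joins the two neighbouring lines by the segment $[x-1,x+1]\times\{t\}$. The even lines, cut and joined in this way, form the \emph{primal} configuration $\omega$. The odd lines form the \emph{dual} configuration $\omega^*$.

Primal and dual clusters are separated by disjoint simple \emph{loops}. These run along the vertical \emph{strands} $\{i\}\times\bbR$ with $i\in\bbZ+\frac12$. At a mark $(x,t)$, the strands $x\pm\frac12$ are joined by one U-turn just below $t$ and by another just above $t$.

\paragraph{The measure.}
Let $G$ be a bounded domain and $\xi$ a boundary condition, that is, a partition of the primal points of $\partial G$. Take independent Poisson processes of marks in $G$, of intensity $J_x/\sqrt q$ on the line $x$ if $x$ is even and $J_x\sqrt q$ if $x$ is odd. The \emph{quantum random-cluster measure} $\phi_G^\xi$ has density proportional to $q^{k^\xi(\omega)}$ with respect to their law. Here $k^\xi(\omega)$ is the number of primal clusters after wiring the boundary according to $\xi$. We write $\xi=0$ for free and $\xi=1$ for wired boundary conditions.

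By Euler's formula, in a rectangle with free boundary conditions one may equivalently take intensity $J_x$ on every line and give weight $\sqrt q$ to every loop. For integer $q$, this model represents the ferromagnetic quantum Potts chain with site-dependent couplings and transverse fields. The critical quantum model of~\cite{DLM} is the case of constant $J$.

\paragraph{The RSW property.}
A \emph{time scale} is an increasing bijection $\tau$ of $[0,\infty)$ for which there exists $D\ge8$ with
\begin{equation}\label{eq:doubling}
\tau(2s)\le D\,\tau(s)\quad\text{and}\quad\tau(Ds)\ge8\,\tau(s)\qquad\text{for all }s>0.
\end{equation}
The main example is $\tau(s)=s^z$, where $z>0$ is the \emph{dynamical exponent}.

We say that the model has the \emph{RSW property with time scale $\tau$} if there exist $c>0$ and $n_0\ge4$ such that the following holds for all $s\ge n_0$. Let $Q$ be any translate of $[0,2s]\times[0,\tau(s)]$, to be crossed horizontally, or of $[0,s]\times[0,2\tau(s)]$, to be crossed vertically. Set $\bar Q=Q+[-s,s]\times[-\tau(s),\tau(s)]$. Then
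\begin{equation}\label{eq:RSW}
\phi^0_{\bar Q}[\,\omega\text{ crosses }Q\,]\ge c\qquad\text{and}\qquad\phi^1_{\bar Q}[\,\omega^*\text{ crosses }Q\,]\ge c.
\end{equation}
For $\tau(s)=s$ this is the usual strong RSW, or \emph{box-crossing}, property.

\subsection{Results for the quantum random-cluster model}

\begin{thm}\label{thm:main}
Fix $q>4$ and any $J\in(0,1]^{\bbZ}$. If the model has the RSW property with time scale $\tau$, then
\[
\lim_{s\to\infty}\frac{\tau(s)}{s}=\infty .
\]
In particular the box-crossing property fails, and if $\tau(s)=s^z$ then $z>1$.
\end{thm}

The proof is uniform in $J$. It bounds the number of dyadic scales $R$ with $\tau(R)\le MR$ in terms of $M$, $q$ and the constants $c$, $n_0$, $D$.

For $1\le q\le4$ and constant $J$, the box-crossing property is proved in~\cite[Sec.~1.3 and~5.2]{DLM}. Theorem~\ref{thm:main} is therefore sharp, and it characterises Baxter's threshold without reference to any solvable point.

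\begin{cor}
Let $q\ge1$. There exists a bounded positive sequence of couplings for which the quantum random-cluster model has the box-crossing property if and only if $q\le4$.
\end{cor}

Our results fall short of the full universality conjecture in two respects. First, for periodic $J$ and $q>4$ we expect a discontinuous transition, and we do not prove it. That would require a version of the dichotomy of~\cite{DST,DT} without rotational symmetry, together with an argument excluding $\tau(s)/s\to\infty$ for periodic chains. Second, the proof uses continuous time, and does not apply to the classical model on a general periodic planar graph.

\subsection{Results for quantum spin chains}\label{sec:chains}

The main ingredient is an inequality which holds far beyond the random-cluster model. Let $\Lambda$ be a finite interval of $\bbZ$. We regard $x\in\Lambda$ as the bond between the sites $x-\frac12$ and $x+\frac12$. Each site $i$ carries a finite-dimensional Hilbert space with a fixed basis, and a real diagonal \emph{charge} $\sigma_i$ with $\|\sigma_i\|\le1$. For $x\in\Lambda$, let $H_x$ be a real symmetric operator on the two ends of $x$, with
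\[
\|H_x\|\le\kappa\qquad\text{and}\qquad[H_x,\sigma_{x-1/2}+\sigma_{x+1/2}]=0 .
\]
Fix an eigenspace of the total charge. Let $\Omega$ be a real unit ground state of $\sum_xH_x$ in this space, with energy $E_0$, and put $H=\sum_xH_x-E_0$. Define the \emph{height} and its Fourier transform by
\[
h_x=\sum_{i<x}\sigma_i,\qquad\hat h_k=\sum_{x\in\Lambda}e^{\mathrm ikx}h_x .
\]

\begin{thm}[Light-cone sum rule]\label{thm:sum}
There exist $u,C<\infty$, depending only on $\kappa$, such that for all $b\ge u$,
\[
\frac1{|\Lambda|}\int_0^1\big\|\one_{(bk,\infty)}(H)\,\hat h_k\Omega\big\|^2\,dk\le\frac Cb .
\]
\end{thm}

Without the spectral projection, the left side measures the long-wavelength fluctuations of the height, which in a critical chain should grow like $\log|\Lambda|$. The theorem says that modes faster than $u$ contribute a bounded amount, summed over all scales.

\paragraph{Strategy of the proof.}
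For $q\ge4$, the correspondence of Baxter, Kelland and Wu~\cite{BKW} turns the loops into the level lines of a height function. In continuous time its transfer operator is of the form above. For constant $J$ this is the representation used in~\cite{ADW}. When $q>4$, the mean height at a point is a positive multiple of the mean number of loops around that point. Ray and Spinka~\cite{RS} obtain a contradiction between this bias and the symmetry $h\mapsto-h$. We use the same bias, but the symmetry is absent for non-constant $J$.

Instead, we condition on a long primal path lying just below the horizontal axis. Under the RSW property, the mean height then grows at a fixed rate per scale as one moves up from the path. Such growth at short distances has to be produced by modes of high energy and low momentum. If $\tau(s)/s$ stays bounded along infinitely many scales, Theorem~\ref{thm:sum} shows that these modes do not carry enough weight.

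Combining the Lieb--Robinson bound with a spectral filter is a standard device in the study of gapped systems~\cite{HK,NS}. The idea that scale invariance and a finite speed of propagation make conserved currents chiral appears in the physics literature~\cite{HS,Sib}. Spectral measures of the height function are central to~\cite{DKLM}, where they are identified using rotational invariance. To our knowledge, Theorem~\ref{thm:sum} is new.

\paragraph{Organisation of the paper.}
Section~\ref{sec:sum} proves Theorem~\ref{thm:sum}. Section~\ref{sec:height} introduces the height function and deduces an upper bound on the growth of the number of nested loops. Section~\ref{sec:proof} derives a lower bound on this growth from the RSW property and proves Theorem~\ref{thm:main}.

\section{The light-cone sum rule}\label{sec:sum}

We work in the setting of Section~\ref{sec:chains}. All vectors below lie in the chosen eigenspace of the total charge, on which $H\ge0$. Constants in this section depend only on $\kappa$.

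\subsection{Finite speed of propagation}

We use the Lieb--Robinson bound~\cite{LR,NS} in the following form. There exist $C<\infty$ and $v\ge1$, depending only on $\kappa$, such that if $O_x$ and $O_y$ act on the ends of the bonds $x$ and $y$ respectively, then
\begin{equation}\label{eq:LR}
\big\|[e^{\mathrm itH}O_xe^{-\mathrm itH},O_y]\big\|\le C\,\|O_x\|\,\|O_y\|\,e^{v|t|-|x-y|}\qquad\text{for all }t\in\bbR .
\end{equation}
For $x,y\in\Lambda$, define
\[
c_{xy}(t)=\la h_x\Omega,\,H\cos(tH)\,h_y\Omega\ra .
\]
Since $H$, $h_x$ and $\Omega$ are real, this is a real symmetric matrix.

\begin{lem}\label{lem:speed}
We have $0\le c_{xx}(0)\le2\kappa$. For $x\ne y$, we have $c_{xy}(0)=0$ and
\[
|c_{xy}(t)|\le Ce^{v|t|-|x-y|}.
\]
\end{lem}

\begin{proof}
By conservation of charge, $H_y$ commutes with $h_x$ whenever $y\neq x$. Hence
\[
j_x:=[H,h_x]=[H_x,\sigma_{x-1/2}]
\]
is a real antisymmetric operator on the ends of $x$, of norm at most $2\kappa$. It commutes with the total charge of these two sites, and therefore with $h_y$ for all $y\ne x$. Moreover $j_x\Omega=Hh_x\Omega$. It follows that
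\[
c_{xy}(0)=\tfrac12\la\Omega,[h_x,j_y]\Omega\ra .
\]
This vanishes if $x\ne y$. If $x=y$, it is at most $\frac12\|[\sigma_{x-1/2},j_x]\|\le2\kappa$. (This is the classical $f$-sum rule.)

Next, $c_{xy}'(t)=-\la j_x\Omega,\sin(tH)j_y\Omega\ra$. On the other hand, using reality once more,
\begin{align*}
\la\Omega,[e^{\mathrm itH}j_xe^{-\mathrm itH},j_y]\Omega\ra
&=-\la j_x\Omega,e^{-\mathrm itH}j_y\Omega\ra+\la j_y\Omega,e^{\mathrm itH}j_x\Omega\ra\\
&=2\mathrm i\,\la j_x\Omega,\sin(tH)j_y\Omega\ra .
\end{align*}
Thus~\eqref{eq:LR} gives $|c_{xy}'(t)|\le Ce^{v|t|-|x-y|}$. Integrating from $0$ to $t$ proves the last claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sum}}

For $k,t\in\bbR$, set
\begin{equation}\label{eq:F}
F(k,t)=\frac1{|\Lambda|}\la\hat h_k\Omega,\,H\cos(tH)\,\hat h_k\Omega\ra
=\frac1{|\Lambda|}\sum_{x,y\in\Lambda}\cos\big(k(x-y)\big)\,c_{xy}(t).
\end{equation}
Since $H\ge0$, Lemma~\ref{lem:speed} gives
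\begin{equation}\label{eq:Fbound}
|F(k,t)|\le F(k,0)\le2\kappa .
\end{equation}
The idea is that, after integration over scales, a filter on the ratio of energy to momentum becomes the same filter on the ratio of distance to time.

Fix a smooth even function $\psi\ge0$, supported in $\{1\le|r|\le5\}$, with $\psi\ge1$ on $[2,4]$. By Fourier inversion,
\[
\psi(r)=\int_0^\infty\tilde\psi(s)\cos(sr)\,ds
\]
for a bounded, rapidly decreasing function $\tilde\psi$. For $a\ge2v$ and $\eps\in(0,1)$, consider
\[
I=\frac1{|\Lambda|}\int_\eps^1\Big\la\hat h_k\Omega,\,H\,\psi\Big(\frac H{ak}\Big)\hat h_k\Omega\Big\ra\frac{dk}k
=\int_0^\infty\tilde\psi(s)\int_\eps^1F\Big(k,\frac s{ak}\Big)\frac{dk}k\,ds .
\]
The substitution $t=s/(ak)$ turns the inner integral into
\[
\int_{s/a}^{s/(a\eps)}F\Big(\frac s{at},t\Big)\frac{dt}t .
\]
By~\eqref{eq:Fbound}, replacing its limits by $1/a$ and $1/(a\eps)$ changes it by at most $4\kappa|\log s|$. This error is integrable against $|\tilde\psi|$. The new limits do not depend on $s$, so we may integrate in $s$ first. The second expression in~\eqref{eq:F} then gives
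\[
I\le C+\int_{1/a}^{\infty}\frac1{|\Lambda|}\sum_{x,y\in\Lambda}\psi\Big(\frac{x-y}{at}\Big)\,|c_{xy}(t)|\,\frac{dt}t .
\]
Only pairs with $|x-y|\ge at\ge2vt$ contribute. For these, Lemma~\ref{lem:speed} gives $|c_{xy}(t)|\le Ce^{-|x-y|/2}$. Hence
\[
I\le C+C\int_{1/a}^\infty e^{-at/2}\,\frac{dt}t\le C',
\]
uniformly in $a$ and $\eps$.

On the spectral interval $[2ak,4ak]$, the operator $H\psi(H/(ak))$ is at least $2ak$, and it is non-negative elsewhere. Letting $\eps\to0$, we obtain
\[
\frac1{|\Lambda|}\int_0^1\big\|\one_{[2ak,4ak]}(H)\,\hat h_k\Omega\big\|^2dk\le\frac{C'}{2a}.
\]
Set $u=4v$. For $b\ge u$, summing over $a=2^{j-1}b$ with $j\ge0$ proves the theorem.\qed

\subsection{Local averages of the height}

Fix once and for all a Schwartz function $w\ge0$ with $\int w=1$, whose Fourier transform $\hat w(k)=\int w(x)e^{-\mathrm ikx}dx$ is supported in $[-1,1]$. A multiple of the square of a real Schwartz function with Fourier support in $[-\frac12,\frac12]$ will do. For $R\in\{1,2,4,\dots\}$ and $y\in\bbZ$, put
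\[
w_R(x)=\frac1Rw\Big(\frac xR\Big),\qquad X_{R,y}=\sum_{x\in\Lambda}w_R(x-y)\,h_x,\qquad
\eps_{R,y}=\big\|\one_{(u/R,\infty)}(H)\,X_{R,y}\Omega\big\| .
\]
By Poisson summation, $\sum_{x\in\bbZ}w_R(x)e^{-\mathrm ikx}=\hat w(Rk)$ for $|k|\le\pi$. In particular $\sum_{x\in\bbZ}w_R(x)=1$, and so Lemma~\ref{lem:speed} gives
\begin{equation}\label{eq:fsum}
\la X_{R,y}\Omega,\,HX_{R,y}\Omega\ra\le2\kappa\sum_xw_R(x)^2\le\frac CR .
\end{equation}

\begin{cor}\label{cor:local}
We have $\displaystyle\sum_{R\in\{1,2,4,\dots\}}\ \sum_{y\in\bbZ}\eps_{R,y}^2\le C|\Lambda|$.
\end{cor}

\begin{proof}
Apply Plancherel's identity in the variable $y$. The vectors $\hat h_k\Omega$ and $\hat h_{-k}\Omega$ are complex conjugates and $|\hat w|\le1$, so
\[
\sum_y\eps_{R,y}^2=\int_{-\pi}^\pi|\hat w(Rk)|^2\big\|\one_{(u/R,\infty)}(H)\hat h_k\Omega\big\|^2\frac{dk}{2\pi}
\le\int_0^{1/R}\big\|\one_{(u/R,\infty)}(H)\hat h_k\Omega\big\|^2dk .
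\]
Split the last integral into the intervals $(2^{-j-1}/R,\,2^{-j}/R]$ with $j\ge0$. On the $j$-th one, $u/R\ge2^juk$. For fixed $j$, the intervals corresponding to different values of $R$ are disjoint. Theorem~\ref{thm:sum} with $b=2^ju$ bounds their total contribution by $C2^{-j}|\Lambda|$, and we sum over $j$.
\end{proof}

\section{The height function}\label{sec:height}

From now on $q>4$, and $\eta>0$ is defined by $\sqrt q=2\cosh\eta$. Let $W$ be a large multiple of $4$ and $\Lambda=\{-W,\dots,W\}$. Write $\phi$ for the measure with free boundary conditions on the strip formed by the lines $x\in\Lambda$. It is the limit as $\beta\to\infty$ of the free measures on the part $|t|\le\beta$ of the strip.

Whatever happens outside a slab of unit height, $\omega^*$ crosses this slab from side to side with probability bounded below (by a constant depending on $W$ and $J$). So all loops are finite, with sizes that are tight uniformly in $\beta$. Let $N(x,t)$ be the number of loops surrounding $(x,t)$. There are $2W+2$ strands, so
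\begin{equation}\label{eq:trivial}
0\le N(x,t)\le W+1 .
\end{equation}

\subsection{The Baxter--Kelland--Wu correspondence}

Attach a copy of $\mathbb C^2$ to each strand, with basis $|+\ra,|-\ra$ and charge $\sigma_i=\pm1$. On the strands $x-\frac12$ and $x+\frac12$, define
\[
|s_x\ra=e^{\eta/2}|{+}{-}\ra+e^{-\eta/2}|{-}{+}\ra,\qquad e_x=|s_x\ra\la s_x|,\qquad H_x=-J_xe_x .
\]
This is a chain as in Section~\ref{sec:chains}, with $\kappa=\sqrt q$. We work in the space of total charge zero. There, the matrix $\sum_xJ_xe_x$ has non-negative entries and is irreducible. By the Perron--Frobenius theorem, the ground state $\Omega$ is unique and may be taken to have positive entries.

\begin{rmk}
The operator $e_x$ is the sum of a term invariant under $\sigma\mapsto-\sigma$ and of $\frac12\sinh\eta\,(\sigma_{x-1/2}-\sigma_{x+1/2})$. The latter terms cancel in the bulk when $J$ is constant, which is what~\cite{ADW} uses. Otherwise they leave a magnetic field proportional to $J_{x+1}-J_x$.
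\end{rmk}

Call $A$ an \emph{event of the past} if it depends only on the marks in $\Lambda\times[-S,0]$ for some $S<\infty$. Write $\Theta_TA$ for its image under the reflection $t\mapsto2T-t$.

\begin{prop}\label{prop:BKW}
For every event of the past $A$, there exists a real vector $\Omega_A$ such that for all $x\in\Lambda$ and $t,T\ge0$,
\begin{align}
\la\Omega_A,\,e^{-tH}h_x\Omega\ra&=\tanh\eta\cdot\phi\big[\one_A\,N(x,t)\big],\label{eq:BKW1}\\
\|e^{-TH}\Omega_A\|^2&=\phi[A\cap\Theta_TA].\label{eq:BKW2}
\end{align}
In particular $\|\Omega_A\|\le1$.
\end{prop}

\begin{proof}
Work first in the rectangle $|t|\le\beta$. At $t=\pm\beta$, the free boundary condition joins the two strands adjacent to each even line by a U-turn. Accordingly, set $\Psi=\bigotimes_{x\text{ even}}|s_x\ra$. Consider marks $(x_1,t_1),\dots,(x_n,t_n)$ with $t_1<\dots<t_n$, and expand $\la\Psi,e_{x_n}\cdots e_{x_1}\Psi\ra$ in the charge basis.

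The non-zero terms correspond to functions $h(x,t)$ which vanish outside the rectangle, are constant on each primal or dual cluster, and change by $\pm1$ across each loop. Such a function is specified by one sign per loop, namely the height just inside minus the height just outside. Each U-turn contributes the factor $e^{\eta d/2}$, where $d$ is the height between its two strands minus the height on its other side.

For a loop of sign $\zeta$, a U-turn therefore contributes $e^{\eta\zeta/2}$ if the interior of the loop lies between its two strands, and $e^{-\eta\zeta/2}$ otherwise. A simple closed curve has total turning $2\pi$, so it has exactly two more U-turns of the first kind than of the second. The loop thus has weight $e^{\eta\zeta}$, and summing over $\zeta$ gives $\sqrt q$.

Consequently, the normalised time-ordered expansion of $\la\Psi,\exp(2\beta\sum_xJ_xe_x)\Psi\ra$ is the following probability measure. The marks follow the free random-cluster measure. Given the marks, the loops receive independent signs of mean $\tanh\eta$. The conditional mean of $h(x,t)$ is then $\tanh\eta\cdot N(x,t)$.

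To insert $\one_A$, one replaces the factor $e^{-SH}$ corresponding to the time interval $[-S,0]$ by
\[
M_A=e^{SE_0}\sum_{n\ge0}\ \sum_{x_1,\dots,x_n}\int_{-S<t_1<\dots<t_n<0}\one_A\prod_{i=1}^nJ_{x_i}\;e_{x_n}\cdots e_{x_1}\,dt_1\cdots dt_n .
\]
Each $e_x$ is symmetric, so the reflected event is represented by the transpose of $M_A$. Finally, $e^{-\beta H}\Psi\to\la\Omega,\Psi\ra\Omega$ as $\beta\to\infty$, and $\la\Omega,\Psi\ra>0$. In the limit we obtain~\eqref{eq:BKW1} and~\eqref{eq:BKW2} with $\Omega_A=M_A\Omega$.
\end{proof}

\subsection{An upper bound on the growth of nesting}

Define the averaged nesting number
\[
\bar N_{R,y}(t)=\sum_{x\in\Lambda}w_R(x-y)\,N(x,t).
\]
The next estimate uses no assumption on crossing probabilities.

\begin{prop}\label{prop:upper}
There exists $C=C(q)$ such that, for every event of the past $A$ of positive probability, all $0\le t\le t'$ and all $T\ge0$,
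\[
\tanh\eta\cdot\Big|\phi\big[\bar N_{R,y}(t')-\bar N_{R,y}(t)\,\big|\,A\big]\Big|
\le C\,e^{uT/R}\sqrt{\frac{t'}R}\;\frac{\phi[A\cap\Theta_TA]^{1/2}}{\phi[A]}+\frac{\eps_{R,y}}{\phi[A]} .
\]
\end{prop}

\begin{proof}
Write $X=X_{R,y}$, $\Gamma=e^{-t'H}-e^{-tH}$ and $\Pi=\one_{[0,u/R]}(H)$. By~\eqref{eq:BKW1}, the left side equals $|\la\Omega_A,\Gamma X\Omega\ra|/\phi[A]$.

Since $\|\Gamma\|\le1$ and $\|\Omega_A\|\le1$, the high energies contribute
\[
|\la\Omega_A,(1-\Pi)\Gamma X\Omega\ra|\le\eps_{R,y}.
\]
On the low energies, the semigroup can be run backwards at a bounded cost:
\[
|\la\Omega_A,\Pi\,\Gamma X\Omega\ra|=|\la e^{-TH}\Omega_A,\,e^{TH}\Pi\,\Gamma X\Omega\ra|\le\|e^{-TH}\Omega_A\|\,e^{uT/R}\,\|\Gamma X\Omega\| .
\]
The first factor is given by~\eqref{eq:BKW2}. For the last one, $\Gamma^2\le(1-e^{-t'H})^2\le t'H$, so~\eqref{eq:fsum} gives $\|\Gamma X\Omega\|^2\le Ct'/R$.
\end{proof}

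We will apply this to a very unlikely event $A$. Its small probability cancels from the first term when $T$ is large enough for $A$ and $\Theta_TA$ to decouple. It remains in the second term, which Corollary~\ref{cor:local} allows us to make as small as we wish.

\section{Proofs for $q>4$}\label{sec:proof}

Throughout this section, the model has the RSW property with time scale $\tau$. Constants may depend on $q$, $c$, $n_0$ and $D$, but not on $J$ or $W$. Any other dependence is indicated.

\subsection{Notation and properties}

We use the following standard properties of the measures $\phi_G^\xi$. They are inherited from the discrete model~\cite{Gri} by discretising time; see also~\cite{AN,Bjo}.
\begin{itemize}
\item \emph{Spatial Markov property.} Given the configuration outside a subdomain, the law inside is a random-cluster measure with the induced boundary conditions. This also holds for the region left unexplored by an exploration of clusters or circuits.
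\item \emph{Monotonicity.} Each $\phi_G^\xi$ satisfies the FKG inequality for events increasing in $\omega$, and is stochastically increasing in $\xi$.
\item \emph{Duality.} The law of $\omega^*$ is of the same form, with the roles of even and odd lines, and of free and wired boundary conditions, exchanged.
\item \emph{Coupling.} For boxes $G'\subset G$, the restrictions of $\phi_G^\xi$ and $\phi_G^1$ to $G'$ are at total variation distance at most $\phi_G^1[G'\leftrightarrow\partial G]$.
\end{itemize}

For $p\in\bbR^2$ and $s>0$, set
\[
B(p,s)=p+[-s,s]\times[-\tau(s),\tau(s)],\qquad\Ann(p,s)=B(p,Ds)\setminus B(p,s).
\]
The \emph{size} of a loop is the least $s$ such that it fits in a translate of $[0,s]\times[0,\tau(s)]$. By~\eqref{eq:doubling}, a loop contained in $B(p,s)$ has size at most $Ds$. A loop which surrounds $p$ and is not contained in $B(p,s)$ has size larger than $s$.

In units of $s$ horizontally and $\tau(s)$ vertically, $\Ann(p,s)$ contains the square annulus with radii $1$ and $8$. Gluing a bounded number of the crossings~\eqref{eq:RSW} in its middle by the FKG inequality, we find $c_1\in(0,1)$ such that, for all $s\ge n_0$, all $p$ and all $\xi$,
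\begin{equation}\label{eq:circuit}
\phi^\xi_{\Ann(p,s)}[\,\omega\text{ contains a circuit around }B(p,s)\,]\ge c_1,\qquad\text{and likewise for }\omega^*.
\end{equation}
These circuits stay away from the boundary of the annulus, so the offset of $\frac12$ between lines and strands plays no role below.

Set $n_1=D^5n_0$. Let $\calN(p,s)$ be the number of loops of size at least $s/D^2$ which meet $B(p,s)$. The next two lemmas are of a familiar type. We prove them because we need the first one under conditioning, and the second without horizontal translation invariance.

\begin{lem}\label{lem:count}
Let $s\ge n_1$, and let $G$ be a box or the strip, with $B(p,Ds)\subset G$. For every $\xi$ and every increasing event $A$ of positive probability,
\[
\phi_G^\xi\big[\calN(p,s)^2\,\big|\,A\big]\le C .
\]
\end{lem}

\begin{proof}
By~\eqref{eq:doubling}, $B(p,s)$ is covered by a bounded number of boxes $B(p_i,s/D^5)$ with $p_i\in B(p,s)$. A loop counted by $\calN(p,s)$ meets one of them and is too large to fit in $B(p_i,s/D^4)$. It therefore crosses $\Ann(p_i,s/D^5)$. Fix one such annulus, and let $Z$ be the number of clusters of the restriction of $\omega^*$ to the annulus which cross it. Each crossing arc of a loop borders one of these clusters, and each cluster is bordered by at most two crossing arcs. It is thus enough to show that $Z$ has a geometric tail.

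Reveal the dual clusters touching the inner boundary one at a time, until $j$ crossing clusters have been found. Before conditioning on $A$, the unexplored configuration follows a random-cluster measure, and the explored clusters impose free boundary conditions on its dual. By monotonicity and~\eqref{eq:circuit}, a further dual crossing exists with probability at most $1-c_1$. This event is decreasing in the unexplored configuration, while $A$ is increasing. By the FKG inequality, conditioning on $A$ does not increase its probability. Hence $\phi_G^\xi[Z\ge j\,|\,A]\le(1-c_1)^j$.
\end{proof}

Let $N_r(p)$ be the number of loops which surround $p$ and are contained in $B(p,r/D)$.

\begin{lem}\label{lem:small}
For all $r\ge n_1$, all $p\in\bbZ\times\bbR$ and all boundary conditions $\xi,\xi'$,
\[
\big|\phi^\xi_{B(p,r)}[N_r(p)]-\phi^{\xi'}_{B(p,r)}[N_r(p)]\big|\le C .
\]
\end{lem}

\begin{proof}
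For $j\ge1$ with $r/D^j\ge n_1$, let $L_j$ count the loops around $p$ which are contained in $B(p,r/D^j)$ but not in $B(p,r/D^{j+1})$. The other loops counted by $N_r(p)$ lie in $B(p,n_1)$. There are at most $n_1+1$ of them, since they pass to the right of $p$ on distinct strands.

We have $L_j\le\calN(p,r/D^j)$, so by Lemma~\ref{lem:count} the second moment of $L_j$ is bounded under both measures. The variable $L_j$ depends only on the configuration in $B(p,r/D^j)$. This box is separated from $\partial B(p,r)$ by $j$ disjoint annuli to which~\eqref{eq:circuit} applies. By the coupling property, the two measures restricted to it are at total variation distance at most $2(1-c_1)^j$. The Cauchy--Schwarz inequality then bounds the difference between the two means of $L_j$ by $C(1-c_1)^{j/2}$, which is summable.
\end{proof}

\subsection{Nesting above a long crossing}

Let $K\ge1$, let $m\ge2$ be an integer, and let $R\ge D^mn_1$ be a power of $2$. Put $r=R/D^m$. For an integer $y$ with $|y|\le W/2$, define
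\[
Q=[y-KR,\,y+KR]\times[-\tau(r),0],\qquad A=\{\omega\text{ crosses }Q\text{ horizontally}\}.
\]
This is an increasing event of the past.

\begin{prop}\label{prop:lower}
There exist constants $K\ge1$ and $c_2,C>0$ such that, for all $m$ and $R$ as above, all $W$ large enough in terms of $m$ and $R$, and all $|y|\le W/2$,
\[
\phi\big[\bar N_{R,y}(\tau(R))-\bar N_{R,y}(\tau(r))\,\big|\,A\big]\ge c_2m-C .
\]
\end{prop}

\begin{proof}
The value of $K$ is chosen at the end of the proof, and no constant before that depends on it. Fix an integer $x$ with $|x|\le W-DR$, and set $p=(x,\tau(r))$ and $p'=(x,\tau(R))$. Let $U$ be the number of loops which surround $p'$ but not $p$, and are not contained in $B(p',r/D)$. Let $V$ be defined in the same way with $p$ and $p'$ exchanged. Then
\begin{equation}\label{eq:split}
N(p')-N(p)=\big(N_r(p')-N_r(p)\big)+U-V .
\end{equation}

\emph{Small loops.} The interiors of $B(p,r)$ and $B(p',r)$ are disjoint from $Q$. Given $A$, the law in either box is therefore a mixture of random-cluster measures. The two boxes are vertical translates of each other, so they carry the same couplings. Lemma~\ref{lem:small} gives
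\begin{equation}\label{eq:est1}
\big|\phi[N_r(p')-N_r(p)\,|\,A]\big|\le C .
\end{equation}

\emph{Loops around the upper point.} The annuli $\Ann(p',rD^i)$ with $0\le i\le m-2$ are disjoint and lie in $B(p',R/D)$. Since $\tau(r)\le\tau(R/D)\le\tau(R)/8$, this box meets neither $p$ nor $Q$. Group the annuli in consecutive pairs. By~\eqref{eq:circuit}, with conditional probability at least $c_1^2$, the inner annulus of a given pair contains a primal circuit and the outer one a dual circuit. Some loop then separates the two circuits, and it is counted by $U$. Different pairs give different loops. Thus
\begin{equation}\label{eq:est2}
\phi[U\,|\,A]\ge c_1^2\,\frac{m-2}2 .
\end{equation}

\emph{Loops around the lower point.} A loop counted by $V$ has size at least $r/D$ and meets the segment $[p,p']\subset B(p,R)$. Let $j\in\{0,\dots,m\}$ be the least index such that it meets $B(p,rD^j)$. As it surrounds $p$, its size is at least $rD^{j-1}$, so it is counted by $\calN(p,rD^j)$. Lemma~\ref{lem:count} gives
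\begin{equation}\label{eq:est3}
\phi[V\,|\,A]\le Cm .
\end{equation}

If $|x-y|\le KR$, we can do better. On $A$, take a primal crossing $\gamma$ of $Q$ and a point $o$ of $\gamma$ vertically below $p$. Consider a loop counted by $V$. If it does not surround $o$, it meets the segment $[o,p]\subset B(p,Dr)$ and is counted by $\calN(p,Dr)$. If it surrounds $o$, it surrounds all of $\gamma$, which it cannot cross. It then has size at least $R$ and is counted by $\calN(p,R)$. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:est4}
\phi[V\,|\,A]\le C\qquad\text{if }|x-y|\le KR .
\end{equation}

\emph{Averaging.} Combining \eqref{eq:split}--\eqref{eq:est4}, we find for $|x|\le W-DR$ that
\[
\phi\big[N(x,\tau(R))-N(x,\tau(r))\,\big|\,A\big]\ge\tfrac12c_1^2m-C-Cm\,\one_{\{|x-y|>KR\}} .
\]
Since $w$ is a Schwartz function, we may fix $K$ such that $C\sum_{|x|>KR}w_R(x)\le c_1^2/4$ for every $R\ge1$. The integers $x$ with $|x|>W-DR$ have total weight $\sum_x w_R(x-y)=o(1/W)$ as $W\to\infty$, uniformly in $|y|\le W/2$. By~\eqref{eq:trivial}, their contribution tends to $0$. Summing against the weights $w_R(x-y)$ gives the result, with $c_2=c_1^2/4$.
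\end{proof}

From now on, $K$ is the constant given by Proposition~\ref{prop:lower}.

\begin{lem}\label{lem:A}
There exists $\rho(m)>0$ such that, for $T=\tau(DKR)$, all $W$ large enough in terms of $R$, and all $|y|\le W/2$,
\[
\phi[A]\ge\rho(m)\qquad\text{and}\qquad\phi[A\cap\Theta_TA]\le c_1^{-1}\phi[A]^2 .
\]
\end{lem}

\begin{proof}
A crossing of $Q$ is obtained by gluing at most $CKD^m$ of the crossings~\eqref{eq:RSW} at scale $r$. The FKG inequality gives the first bound, with $\rho(m)=c^{CKD^m}$.

For the second, let $p_0=(y,0)$ and $G=B(p_0,DKR)$. Then $Q\subset B(p_0,KR)$, while the reflection of $Q$ lies at height at least $2T$ and so outside $G$. By the spatial Markov property and monotonicity,
\[
\phi[A\cap\Theta_TA]\le\phi_G^1[A]\,\phi[\Theta_TA]=\phi_G^1[A]\,\phi[A].
\]
On the other hand, $\Ann(p_0,KR)$ contains a primal circuit with probability at least $c_1$. Given the outermost one, the law inside it is wired, and hence dominates $\phi_G^1$. Thus $\phi[A]\ge c_1\phi_G^1[A]$.
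\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $M<\infty$, and call a power of two $R$ \emph{fast} if $\tau(R)\le MR$. We show that there are finitely many fast scales. This suffices, since $\tau(s)/s\ge\tau(R)/(2R)$ for $R\le s\le2R$ and $M$ is arbitrary.

Let $R\ge D^mn_1$ be fast, let $W$ be large and let $|y|\le W/2$. Apply Proposition~\ref{prop:upper} to the event $A$ above, with $t=\tau(r)$, $t'=\tau(R)$ and $T=\tau(DKR)$. We have $t'/R\le M$, and $T/R\le CM$ by~\eqref{eq:doubling}. Proposition~\ref{prop:lower} and Lemma~\ref{lem:A} then give
\[
\tanh\eta\cdot(c_2m-C)\le C\,e^{CM}\sqrt M+\frac{\eps_{R,y}}{\rho(m)} .
\]
None of the constants depends on $m$. As $q>4$, we have $\tanh\eta>0$. We may therefore fix $m=m(M)$ so large that the left side exceeds the first term on the right by at least $1$. For this value of $m$,
\begin{equation}\label{eq:final}
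\eps_{R,y}\ge\rho(m).
\end{equation}

Suppose now that there are $\ell$ distinct fast scales $R\ge D^mn_1$. Choose $W$ large enough for all of them. Then~\eqref{eq:final} holds for each of these scales and each of the $W+1\ge|\Lambda|/2$ integers $y$ with $|y|\le W/2$. By Corollary~\ref{cor:local},
\[
\ell\,\rho(m)^2\,\frac{|\Lambda|}2\le C|\Lambda| .
\]
Hence $\ell\le2C/\rho(m)^2$. The total number of fast scales is thus bounded in terms of $M$, $q$, $c$, $n_0$ and $D$.
\end{proof}

\begin{rmk}
The condition $q>4$ is used twice. For $q<4$ the parameter $\eta$ is imaginary, so $H$ is not self-adjoint and Section~\ref{sec:sum} does not apply. For $q=4$ every estimate above holds, but $\tanh\eta=0$ and the mean height does not see the number of loops.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AGV} U.~Agrawal, S.~Gopalakrishnan and R.~Vasseur. Universality and quantum criticality in quasiperiodic spin chains. arXiv:1908.02774.

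\bibitem{ADW} M.~Aizenman, H.~Duminil-Copin and S.~Warzel. Dimerization and N\'eel order in different quantum spin chains through a shared loop representation. \emph{Ann. Henri Poincar\'e} 21 (2020). arXiv:2002.02543.

\bibitem{AGL} M.~Aizenman, R.~L.~Greenblatt and J.~L.~Lebowitz. Proof of rounding by quenched disorder of first order transitions in low-dimensional quantum systems. \emph{J. Math. Phys.} 53 (2012).

\bibitem{AN} M.~Aizenman and B.~Nachtergaele. Geometric aspects of quantum spin states. \emph{Comm. Math. Phys.} 164 (1994).

\bibitem{ADHLM} E.~Averous, H.~Duminil-Copin, T.~He, P.~Lammers and I.~Manolescu. Conformal invariance of the planar four-state Potts model and its random-cluster representation. arXiv:2610.08507.

\bibitem{Bax73} R.~J.~Baxter. Potts model at the critical temperature. \emph{J. Phys. C} 6 (1973).

\bibitem{BKW} R.~J.~Baxter, S.~B.~Kelland and F.~Y.~Wu. Equivalence of the Potts model or Whitney polynomial with an ice-type model. \emph{J. Phys. A} 9 (1976).

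\bibitem{BCB} P.~E.~Berche, C.~Chatelain and B.~Berche. Aperiodicity-induced second-order phase transition in the 8-state Potts model. arXiv:cond-mat/9711205.

\bibitem{Bjo} J.~E.~Bj\"ornberg. \emph{Graphical representations of Ising and Potts models}. PhD thesis, 2009.

\bibitem{DAl} L.~D'Alimonte. Baxter's formulas for planar critical FK-percolation with $q>4$ and the isotropic antiferroelectric 6-vertex model. arXiv:2612.13690.

\bibitem{DGHMT} H.~Duminil-Copin, M.~Gagnebin, M.~Harel, I.~Manolescu and V.~Tassion. Discontinuity of the phase transition for the planar random-cluster and Potts models with $q>4$. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 54 (2021).

\bibitem{DKLM} H.~Duminil-Copin, K.~K.~Kozlowski, P.~Lammers and I.~Manolescu. Gaussian free field convergence of the six-vertex model with $-1\le\Delta\le-\frac12$. arXiv:2603.06268.

\bibitem{DLM} H.~Duminil-Copin, J.-H.~Li and I.~Manolescu. Universality for the random-cluster model on isoradial graphs. \emph{Electron. J. Probab.} 23 (2018). arXiv:1711.02338.

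\bibitem{DST} H.~Duminil-Copin, V.~Sidoravicius and V.~Tassion. Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$. \emph{Comm. Math. Phys.} 349 (2017).

\bibitem{DT} H.~Duminil-Copin and V.~Tassion. Renormalization of crossing probabilities in the planar random-cluster model. arXiv:1901.08294.

\bibitem{Gri} G.~Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{HM} U.~T.~Hansen and I.~Manolescu. Universality of large-scale geometry for critical random-cluster models. arXiv:2611.00425.

\bibitem{HK} M.~B.~Hastings and T.~Koma. Spectral gap and exponential decay of correlations. \emph{Comm. Math. Phys.} 265 (2006).

\bibitem{HS} D.~M.~Hofman and A.~Strominger. Chiral scale and conformal invariance in 2D quantum field theory. \emph{Phys. Rev. Lett.} 107 (2011).

\bibitem{LR} E.~H.~Lieb and D.~W.~Robinson. The finite group velocity of quantum spin systems. \emph{Comm. Math. Phys.} 28 (1972).

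\bibitem{NS} B.~Nachtergaele and R.~Sims. Lieb--Robinson bounds and the exponential clustering theorem. \emph{Comm. Math. Phys.} 265 (2006).

\bibitem{OAI} OpenAI. Conformal limits of critical square-lattice random-cluster interfaces. Preprint, github.com/openai/math, 2026.

\bibitem{RS} G.~Ray and Y.~Spinka. A short proof of the discontinuity of phase transition in the planar random-cluster model with $q>4$. \emph{Comm. Math. Phys.} 378 (2020).

\bibitem{Sib} S.~Sibiryakov. From scale invariance to Lorentz symmetry. \emph{Phys. Rev. Lett.} 112 (2014).

\bibitem{TI} L.~Turban and F.~Igl\'oi. Surface-induced disorder and aperiodic perturbations at first-order transitions. arXiv:cond-mat/0110399.

\end{thebibliography}

\end{document}
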